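\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vmargin=1in,hmargin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\supp}{supp}
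\DeclareMathOperator{\Ind}{Ind}

\title[Pure Braid Groups with Level Structures]{Gassner Representations and the Cohomology of Pure Braid Groups with Level Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a rank one local system on the space of $n$ distinct points in the plane has no cohomology in degree $k$ unless its monodromy involves at most $4k$ of the points. This bound is attained. It follows that the $k$-th Betti number of the level $4$ braid group is a polynomial in $n$ of degree exactly $4k$, and that its $k$-th homology is uniformly representation stable for $n\ge 4k$. Kordek and Margalit had proved the case $k=1$. The same holds for the mod-$\ell$ homology cover of the pure braid group, for every $\ell\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $B_n$ be the braid group on $n$ strands and let $P_n$ be the pure braid group. For $\ell\ge 2$, define the level-$\ell$ pure braid group by
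\[P_n(\ell)=\operatorname{Ker}\big(P_n\to H_1(P_n;\Z/\ell)\big).\]
Brendle and Margalit \cite{BM} showed that $P_n(2)$ is the level $4$ braid group $B_n[4]$, that is, the kernel of the mod $4$ reduction of the Burau representation at $t=-1$. Kordek and Margalit \cite{KM} proved that the first Betti number of $B_n[4]$ is a quartic polynomial in $n$, and that its first homology is representation stable. Their work left open whether anything similar is true in higher degrees.

We settle this problem in all degrees and for all $\ell$. The difficulty is that $H^k(P_n(\ell);\C)$ is a sum of $\ell^{\binom n2}$ twisted cohomology groups of $P_n$, one for each character of the deck group. Polynomial growth means that almost all of them vanish. Our main result is a sharp vanishing theorem for the cohomology of $P_n$ with coefficients in an arbitrary character.

The method comes from Zhong's work \cite{Zhong} on mapping class groups with level structures. There, marked points are allowed to collide, and the resulting bordification relates the cohomology of a moduli space to cohomology with coefficients in tensor powers of Prym representations. We use this relation in genus zero, where the Prym representations are Gassner representations, and we run it in the opposite direction.

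We state the application first.

\subsection{Stability Theorem}

The finite group $Z_n=B_n/P_n(\ell)$ acts on the homology of $P_n(\ell)$. Its irreducible representations have names $V_n(\rho,\lambda)$ in which $\rho$ and $\lambda$ do not depend on $n$. We recall these names in Section 6.

\begin{mainthm}\label{thmA}
Let $\ell\ge 2$ and $k\ge 1$.
\begin{enumerate}
\item There is a polynomial of degree exactly $4k$ whose value at every $n\ge 1$ is $\dim H_k(P_n(\ell);\C)$.
\item The $Z_n$-representations $H_k(P_n(\ell);\C)$ are uniformly representation stable for $n\ge 4k$. That is, in this range:
\begin{enumerate}
\item the map $H_k(P_n(\ell);\C)\to H_k(P_{n+1}(\ell);\C)$ is injective;
\item the $Z_{n+1}$-translates of its image span the target;
\item the multiplicity of each $V_n(\rho,\lambda)$ in $H_k(P_n(\ell);\C)$ is independent of $n$.
\end{enumerate}
\end{enumerate}
In particular, both statements hold for the level $4$ braid group.
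\end{mainthm}

\begin{remark}
The proof expresses the polynomial in terms of the twisted cohomology of the groups $P_s$ with $s\le 4k$; see \eqref{betti}. We do not evaluate its coefficients when $k\ge2$.
\end{remark}

\subsection{Vanishing of Twisted Cohomology}

Let $\F$ be any field. A character $\chi\colon P_n\to\F^\times$ is determined by its values $q_{ij}=q_{ji}$ on the standard generators $A_{ij}$, and these values are arbitrary. Write $\F_\chi$ for the corresponding one-dimensional module.

Let $G_\chi$ be the graph on $\{1,\dots,n\}$ in which $i$ and $j$ are joined when $q_{ij}\ne1$. The \textbf{support} $\supp\chi$ is the set of vertices that lie on an edge. Let $s(\chi)$ be the size of the support, and let $\nu(\chi)$ be the largest number of pairwise disjoint edges. Thus $\nu(\chi)\le s(\chi)/2$.

\begin{mainthm}\label{thmB}
For every character $\chi\colon P_n\to \F^\times$,
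\[H^k(P_n;\F_\chi)=0\qquad\text{whenever}\qquad 2k<s(\chi)-\nu(\chi).\]
In particular, $H^k(P_n;\F_\chi)=0$ whenever $s(\chi)>4k$.
\end{mainthm}

If $\F\neq\F_2$, both bounds are sharp for every $k$ (Proposition \ref{sharp}). Theorem \ref{thmB} also controls the characteristic varieties
\[\cV^k(P_n)=\{\chi\colon P_n\to\C^\times \mid H^k(P_n;\C_\chi)\ne0\}.\]
For a set $J$ of strands, let $p_J\colon P_n\to P_J$ be the map that forgets the other strands.

\begin{cor}\label{charvar}
If $k\ge1$ and $n\ge 4k$, then
\[\cV^k(P_n)=\bigcup_{|J|=4k}p_J^*\,\cV^k(P_J).\]
The number $4k$ cannot be replaced by a smaller one.
\end{cor}

\subsection{Historical Remarks}

For the pure braid group itself, Arnold \cite{Arnold} computed the cohomology ring, and the $k$-th Betti number is a polynomial of degree $2k$. Church and Farb \cite{CF} proved representation stability, and Church, Ellenberg and Farb \cite{CEF} explained it in terms of FI-modules. These results account for the trivial character in Theorem \ref{thmA}.

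The closest earlier work is that of Kordek and Margalit \cite{KM}, which treats $\ell=2$ and $k=1$. They formulated representation stability for the groups $Z_n$, and they proved that
\begin{equation}\label{KMformula}
\dim H_1(B_n[4];\C)=3\binom n4+3\binom n3+\binom n2 .
\end{equation}
Cohen and Suciu \cite{CS} had described the components of $\cV^1(P_n)$ through the trivial character, and it is shown in \cite{KM} that these contain all points of order two.

In higher degrees there are two kinds of earlier vanishing theorems. The nonresonance theorems of Esnault, Schechtman and Viehweg \cite{ESV} and of Schechtman, Terao and Varchenko \cite{STV} apply to sufficiently generic characters. Other results concern coefficients that come from the full braid group. Settepanella \cite{Set} and Miller and Tosteson \cite{MT} study the Milnor fiber of the braid arrangement, where all the $q_{ij}$ are equal. Ellenberg and Shusterman \cite{ES} and Ma \cite{Ma} treat tensor powers of a fixed braided vector space. Theorem \ref{thmA} needs one bound for all characters at once, with no genericity or symmetry. We know of no earlier bound of this kind for $k\ge2$.

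In large genus, Putman \cite{Putman} proved that passing to the level-$\ell$ subgroup does not change the stable rational cohomology of the mapping class group. Zhong \cite{Zhong}, extending a method of Looijenga \cite{Looijenga}, computed the cohomology of that subgroup with coefficients in tensor powers of Prym representations. In genus zero the level structure does create new classes. Theorem \ref{thmB} says that each of them involves a bounded number of strands.

\subsection{An Example}

Consider the two maps to $\C\setminus\{0,1\}$ given by
\[\varphi_3(x_1,x_2,x_3)=\frac{x_1-x_2}{x_3-x_2},\qquad
\varphi_4(x_1,x_2,x_3,x_4)=\frac{(x_1-x_2)(x_3-x_4)}{(x_3-x_2)(x_1-x_4)}.\]
Pulling back the character with monodromy $a$ around $0$ and $b$ around $1$ gives the following characters of $P_3$ and $P_4$:
\begin{gather}
q_{12}=a,\qquad q_{13}=b,\qquad q_{23}=(ab)^{-1};\label{torus3}\\
q_{12}=q_{34}=a,\qquad q_{13}=q_{24}=b,\qquad q_{14}=q_{23}=(ab)^{-1}.\label{torus4}
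\end{gather}
Thus each set of three or four strands determines a two-dimensional torus of characters of $P_n$. It is known that $\cV^1(P_4)$ is the union of its five such tori, and that $H^1$ is one-dimensional at each of their nontrivial points \cite[\S10]{Suciu}.

By Corollary \ref{charvar}, $\cV^1(P_n)$ is the union of these $\binom n3+\binom n4$ tori for every $n\ge4$. In particular it has no translated components and no isolated points. Formula \eqref{betti} then gives
\[\dim H_1(P_n(\ell);\C)=(\ell^2-1)\left(\binom n4+\binom n3\right)+\binom n2,\]
which agrees with \eqref{KMformula} when $\ell=2$.

\subsection{Proof ideas}

Theorem \ref{thmB} is proved in the following steps.
\begin{enumerate}
\item We choose a maximum set of disjoint edges of $G_\chi$. Let $T$ be the part of the support that these edges miss, and let $S$ be the complement of $T$. No edge joins two points of $T$.
\item The local system therefore extends over the bordification in which the points of $T$ may collide. This space is a fiber power over the configuration space of $S$. Its diagonals are indexed by partitions of $T$, and each block carries the product of the characters of its points.
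\item The Leray spectral sequence of each diagonal has tensor products of Gassner representations as coefficients. A block with a single point always contributes a Gassner factor.
\item We prove a vanishing theorem for $P_S$ with these coefficients by forgetting one strand at a time. The induction keeps track of a number that we call the defect of a module.
\item Adding up the degrees gives the bound.
\end{enumerate}
Steps (2) and (3) adapt Sections 4 and 5 of \cite{Zhong}. Since we only need vanishing, we do not need the spectral sequences to degenerate. In step (4), the idea of trading one cohomological degree for one Prym coefficient by the Birman exact sequence is taken from \cite{Putman}. The defect plays the role of the degree of a polynomial coefficient system \cite{Dwyer}.

\medskip
\noindent\textbf{Outline.} Section 2 collects background. Section 3 proves the vanishing theorem with Gassner coefficients, and Section 4 studies the bordification. Theorem \ref{thmB} and Corollary \ref{charvar} are proved in Section 5, and Theorem \ref{thmA} in Section 6.

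\section{Preliminaries}

All modules and local systems are finite-dimensional over $\F$.

\subsection{Pure braid groups}

We refer to \cite[Chapters 4 and 9]{FM} for the facts in this subsection. For a finite set $I$, let $\Conf_I\subset\C^I$ be the space of tuples with distinct coordinates. It is aspherical, and its fundamental group $P_I$ is the pure mapping class group of a disk $D$ with interior marked points indexed by $I$. The group $H_1(P_I;\Z)$ is free abelian on the classes $A_{ij}$, with dual basis
\[\omega_{ij}=\frac{1}{2\pi\sqrt{-1}}\,d\log(x_i-x_j).\]

A \textbf{pair curve} of type $\{i,j\}$ is a simple closed curve in $D$ that avoids the marked points and encloses exactly $i$ and $j$. With a suitable sign convention, the Dehn twist $T_c$ about such a curve has homology class $A_{ij}$.

Forgetting a point $z\in I$ gives the Birman exact sequence
\begin{equation}\label{birman}
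1\to F_z\to P_I\to P_{I\setminus z}\to 1 .
\end{equation}
Here $F_z$ is the fundamental group, based at $z$, of $D$ with the other marked points removed. It is a free group. Conjugation by $P_I$ on $F_z$ is the natural action of mapping classes on loops. The twist about a pair curve that encloses $z$ lies in $F_z$.

\subsection{Cohomology of configuration spaces}

By Arnold's theorem \cite{Arnold}, $H^\bullet(P_I;\F)$ is the exterior algebra on the classes $\omega_{ij}=\omega_{ji}$ modulo the relations
\begin{equation}\label{arnold}
\omega_{hi}\omega_{ij}+\omega_{ij}\omega_{jh}+\omega_{jh}\omega_{hi}=0 .
\end{equation}
Let $S\subset I$, and order $I$ so that $S$ comes first. Let $\cB(I,S)$ be the set of monomials
\[\omega_{i_1j_1}\cdots\omega_{i_rj_r}\qquad\text{with } r\ge0,\quad j_1<\dots<j_r\text{ in } I\setminus S,\quad i_a<j_a .\]
If $|S|=s$ and $|I|=n$, the number of these monomials of degree $r$ is the elementary symmetric function $e_r(s,s+1,\dots,n-1)$.

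A character of $P_I$ whose support lies in $S$ is pulled back from a character of $P_S$, which we denote by the same letter.

\begin{lem}\label{LH}
If $\supp\chi\subset S$, then $p_S^*$ is injective and
\[H^\bullet(P_I;\F_\chi)=\bigoplus_{b\in\cB(I,S)}p_S^*H^\bullet(P_S;\F_\chi)\cdot b ,\]
with each summand isomorphic to $H^\bullet(P_S;\F_\chi)$.
\end{lem}

\begin{proof}
Add the points of $I\setminus S$ in order. Each step is a fiber bundle $\Conf_{J\cup j}\to\Conf_J$ whose fiber is a punctured plane. The classes $1$ and $\omega_{ij}$, for $i\in J$, restrict to a basis of the cohomology of the fiber. The local system is pulled back from the base, so the Leray--Hirsch theorem applies.
\end{proof}

\subsection{The Thom--Gysin sequence}

Let $X$ be a complex manifold, let $Y\subset X$ be a closed smooth hypersurface, and let $L$ be a local system on $X$. The Thom isomorphism and the sequence of the pair $(X,X\setminus Y)$ give an exact sequence
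\begin{equation}\label{gysin}
H^k(X;L)\to H^k(X\setminus Y;L)\to H^{k-1}(Y;L).
\end{equation}

\subsection{Commuting operators}

\begin{lem}\label{commuting}
Let $T_1,\dots,T_d$ be commuting operators on a finite-dimensional vector space $M$. If they have no nonzero common fixed vector in $M$, then they have none in any invariant subquotient of $M$.
\end{lem}

\begin{proof}
As a module of finite length over $\F[T_1,\dots,T_d]$, the space $M$ is the direct sum of its localizations at maximal ideals. So it has no nonzero common fixed vector if and only if its localization at $(T_1-1,\dots,T_d-1)$ is zero. Localization is exact.
\end{proof}

\section{Cohomology of $P_I$ with Coefficients in Gassner Representations}

\subsection{The defect of a module}

A \textbf{matching} $\fm$ on $I$ is a set of pairwise disjoint two-element subsets of $I$. An \textbf{$\fm$-multicurve} is a set of pairwise disjoint pair curves whose types are distinct elements of $\fm$. The disks bounded by these curves are disjoint, and the twists about them commute.

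\begin{defn}
Let $r\ge-1$. A $P_I$-module $M$ has \textbf{defect at most $r$} with respect to $\fm$ if, for every $\fm$-multicurve $\sigma$ with $r+1$ components, the twists $T_c$ with $c\in\sigma$ have no nonzero common fixed vector in $M$.
\end{defn}

Defect at most $-1$ means that $M=0$. If $\fm$ consists of edges of $G_\chi$, then $\F_\chi$ has defect at most $0$.

\begin{lem}\label{defect}
Let $M$ be a $P_I$-module of defect at most $r\ge0$ with respect to $\fm$, and let $z\in I$. Let $\fm'$ be the set of pairs in $\fm$ that do not contain $z$. Then, with respect to $\fm'$:
\begin{enumerate}
\item if $z$ belongs to a pair of $\fm$, the $P_{I\setminus z}$-module $H^0(F_z;M)$ has defect at most $r-1$;
\item in all cases, the $P_{I\setminus z}$-module $H^1(F_z;M)$ has defect at most $r+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\{z,y\}\in\fm$, and let $\sigma$ be an $\fm'$-multicurve with $r$ components in the disk marked by $I\setminus z$. Choose an arc from $z$ to $y$ that avoids the other marked points. Once $z$ is forgotten, this arc can be shrunk towards $y$, so we may isotope $\sigma$ off it. The point $y$ lies outside the disks bounded by $\sigma$, and hence so does the whole arc.

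Let $c_0$ be the boundary of a small neighborhood of the arc. Then $\sigma\cup\{c_0\}$ is an $\fm$-multicurve with $r+1$ components in the disk marked by $I$. Since $T_{c_0}\in F_z$, a vector of $M^{F_z}$ fixed by the twists about $\sigma$ is fixed by all $r+1$ twists. It is therefore zero.

(2) Let $\{c_1,\dots,c_{r+2}\}$ be an $\fm'$-multicurve in the disk marked by $I\setminus z$. After an isotopy, $z$ lies outside the disks $D_a$ bounded by the $c_a$. The $c_a$ then form an $\fm$-multicurve in the disk marked by $I$. Their twists $T_a\in P_I$ commute and lift the corresponding twists in $P_{I\setminus z}$.

Join $z$ to each disk $D_a$, and to each remaining marked point, by arcs that are disjoint except at $z$ and do not enter the disks. This gives a free product decomposition
\[F_z=F^{(0)}*F^{(1)}*\dots*F^{(r+2)}.\]
For $a\ge1$, the factor $F^{(a)}$ is the fundamental group of the twice-punctured disk $D_a$ together with its arc. The factor $F^{(0)}$ is generated by loops around the remaining points. The twist $T_b$ normalizes $F^{(b)}$. It centralizes $F^{(a)}$ for $a\ne b$, because the loops in that factor miss $c_b$.

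The group $P_I$ acts on crossed homomorphisms $u\colon F_z\to M$ by
\[(gu)(x)=g\,u(g^{-1}xg),\]
and this induces the action of $P_{I\setminus z}$ on $H^1(F_z;M)$. Restriction to the free factors is an isomorphism
\[Z^1(F_z;M)\cong\bigoplus_{a=0}^{r+2}Z^1(F^{(a)};M),\]
and each $T_b$ preserves each summand.

Evaluation on a free basis identifies $Z^1(F^{(a)};M)$ with a direct sum of copies of $M$. For $b\ne a$, the twist $T_b$ acts on each copy as it acts on $M$. There are at least $r+1$ such indices $b$. Since $M$ has defect at most $r$, no nonzero vector of this summand is fixed by all the twists. The same is then true of $Z^1(F_z;M)$. By Lemma \ref{commuting}, it is true of the quotient $H^1(F_z;M)$.
\end{proof}

\begin{prop}\label{defvan}
Let $\fm$ be a matching on $I$ with $\nu$ elements, and let $M$ be a $P_I$-module of defect at most $r$ with respect to $\fm$. Then $H^p(P_I;M)=0$ whenever $2p+r<\nu$.
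\end{prop}

\begin{proof}
We use induction on $\nu$, for all $I$, $M$ and $r$ at once. There is nothing to prove if $p<0$ or $r=-1$, and this covers the case $\nu=0$.

Otherwise, choose a point $z$ in a pair of $\fm$. Since $F_z$ is free, the Hochschild--Serre spectral sequence of \eqref{birman} has only two terms in total degree $p$:
\[H^p\big(P_{I\setminus z};H^0(F_z;M)\big)\qquad\text{and}\qquad H^{p-1}\big(P_{I\setminus z};H^1(F_z;M)\big).\]
By Lemma \ref{defect}, the coefficients have defects at most $r-1$ and $r+1$ with respect to a matching with $\nu-1$ elements. We have
\[2p+(r-1)=2(p-1)+(r+1)<\nu-1,\]
so both terms vanish by induction.
\end{proof}

\subsection{Gassner representations}

Let $S$ be a finite set, and let $z$ be an extra point. For $\psi\in(\F^\times)^S$, let $\widehat\psi$ be the character of $P_{S\cup z}$ with
\[\widehat\psi(A_{iz})=\psi(i),\qquad \widehat\psi(A_{ij})=1\qquad(i,j\in S).\]
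Define the $P_S$-modules
\[\fH^0(\psi)=H^0(F_z;\F_{\widehat\psi}),\qquad \fH(\psi)=H^1(F_z;\F_{\widehat\psi}).\]
The module $\fH^0(\psi)$ is the trivial module $\F$ if $\psi=1$, and is zero otherwise. We call $\fH(\psi)$ the \textbf{Gassner representation} at $\psi$. Over $\C$ and for $\psi$ of finite order, these are the eigenspaces in the first cohomology of the finite abelian covers of the punctured plane. They are thus the genus zero Prym representations.

\begin{thm}\label{gassner}
Let $\chi$ be a character of $P_S$ whose graph contains $\nu$ pairwise disjoint edges. For any $\psi_1,\dots,\psi_r\in(\F^\times)^S$,
\[H^p\big(P_S;\F_\chi\otimes\fH(\psi_1)\otimes\dots\otimes\fH(\psi_r)\big)=0\qquad\text{whenever}\qquad 2p+r<\nu .\]
\end{thm}

\begin{proof}
Let $\fm$ be the set of these edges, so that $\F_\chi$ has defect at most $0$. By Proposition \ref{defvan}, it is enough to show that tensoring with $\fH(\psi)$ raises the defect by at most one.

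Let $M$ be a $P_S$-module of defect at most $d\ge0$, and pull it back to $P_{S\cup z}$. An $\fm$-multicurve in the disk marked by $S\cup z$ remains an $\fm$-multicurve when $z$ is forgotten, and $\widehat\psi$ is trivial on its twists. So $M\otimes\F_{\widehat\psi}$ has defect at most $d$. Since $F_z$ acts trivially on $M$,
\[H^1(F_z;M\otimes\F_{\widehat\psi})=M\otimes\fH(\psi).\]
This has defect at most $d+1$ by Lemma \ref{defect}(2).
\end{proof}

\section{Bordifications of Configuration Spaces}

In this section $I=S\sqcup T$, and $\chi$ is a character of $P_I$ such that
\begin{equation}\label{indep}
q_{tt'}=1\qquad\text{for all distinct }t,t'\in T .
\end{equation}
We write $\chi_S$ for the character of $P_S$ with values $q_{ij}$ for $i,j\in S$.

\subsection{The space $\cC$ and its diagonals}

Define
\[\cC=\{x\in\C^I\mid x_i\ne x_j\text{ whenever } i\in S\text{ and }j\in I\setminus i\}.\]
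This contains $\Conf_I$ as an open subset. The form $\omega_{ij}$ is regular on $\cC$ if $\{i,j\}$ meets $S$. Let $L$ be the rank one local system on $\cC$ whose monodromy along a loop $\gamma$ is
\begin{equation}\label{monodromy}
\prod_{\{i,j\}\cap S\ne\emptyset}q_{ij}^{\,\int_\gamma\omega_{ij}} .
\end{equation}
By \eqref{indep}, its restriction to $\Conf_I$ is $\F_\chi$.

For a partition $\Pi$ of $T$, let $\cC_\Pi\subset\cC$ be the locus where $x_t=x_{t'}$ whenever $t$ and $t'$ lie in the same block. It is an open subset of a linear subspace of $\C^I$. For a block $B$, let $x_B$ be the common value of its coordinates, and define its weight $\psi_B\in(\F^\times)^S$ by
\[\psi_B(i)=\prod_{t\in B}q_{it}.\]
These weighted partitions are the counterpart, for a single character, of the partitions weighted by deck transformations in \cite[\S4]{Zhong}.

The next proposition can also be read off from the spectral sequence of the inclusion $\Conf_I\subset\cC$, as in \cite{Totaro}. We give a direct proof.

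\begin{prop}\label{diag}
If $H^k(P_I;\F_\chi)\ne0$, then there is a partition $\Pi$ of $T$ such that
\[H^{k-(|T|-|\Pi|)}(\cC_\Pi;L)\ne0 .\]
\end{prop}

\begin{proof}
For a simple graph $\Lambda$ whose vertices are the blocks of $\Pi$, let $\cC_\Pi^\Lambda\subset\cC_\Pi$ be the open subset where $x_B\ne x_{B'}$ for each edge $\{B,B'\}$. We prove the following claim by induction on the number of edges: if $H^m(\cC^\Lambda_\Pi;L)\ne0$, then
\[H^{m-(|\Pi|-|\Pi'|)}(\cC_{\Pi'};L)\ne0\]
for some partition $\Pi'$ equal to or coarser than $\Pi$.

If there are no edges, take $\Pi'=\Pi$. Otherwise choose an edge $e$. Let $\Pi/e$ be obtained by merging its two blocks, and let $\Lambda/e$ be the contracted simple graph. The complement of $\cC_\Pi^\Lambda$ in $\cC_\Pi^{\Lambda-e}$ is the closed smooth hypersurface $\cC_{\Pi/e}^{\Lambda/e}$. By \eqref{gysin}, at least one of
\[H^m(\cC_\Pi^{\Lambda-e};L)\qquad\text{and}\qquad H^{m-1}(\cC_{\Pi/e}^{\Lambda/e};L)\]
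is nonzero. Both graphs have fewer edges than $\Lambda$, so the claim follows.

The proposition is the case where $\Pi$ consists of singletons and $\Lambda$ is complete, since then $\cC_\Pi^\Lambda=\Conf_I$.
\end{proof}

\subsection{Cohomology of the diagonals}

\begin{prop}\label{leray}
If $H^m(\cC_\Pi;L)\ne0$, then there is a set $J$ of blocks of $\Pi$ such that:
\begin{enumerate}
\item $J$ contains every block $B$ with $\psi_B\ne1$;
\item $H^{m-|J|}\big(P_S;\F_{\chi_S}\otimes\bigotimes_{B\in J}\fH(\psi_B)\big)\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
The projection $\pi\colon\cC_\Pi\to\Conf_S$ is the fiber product of copies of the bundle $\Conf_{S\cup z}\to\Conf_S$, one for each block $B$, with $z$ placed at $x_B$. By \eqref{monodromy}, the restriction of $L$ to $\cC_\Pi$ is the tensor product of $\pi^*\F_{\chi_S}$ with the pullbacks of the local systems $\F_{\widehat{\psi_B}}$ from these copies.

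The fiber of each copy has the homotopy type of a graph. The K\"unneth formula therefore gives
\[R^q\pi_*L\cong\bigoplus_{J\subset\Pi,\ |J|=q}\F_{\chi_S}\otimes\bigotimes_{B\in J}\fH(\psi_B)\otimes\bigotimes_{B\notin J}\fH^0(\psi_B).\]
The last factor is the trivial module if $J$ satisfies (1), and is zero otherwise. The Leray spectral sequence
\[H^p(\Conf_S;R^q\pi_*L)\Rightarrow H^{p+q}(\cC_\Pi;L)\]
has a nonzero term with $p+q=m$. This gives (2).
\end{proof}

\section{Twisted Cohomology of the Pure Braid Groups}

\subsection{Proof of Theorem \ref{thmB}}

Suppose that $H^k(P_n;\F_\chi)\ne0$. Let $\fm$ be a set of $\nu=\nu(\chi)$ pairwise disjoint edges of $G_\chi$. Let $T$ be the set of points of $\supp\chi$ that lie on no edge of $\fm$, and let $S$ be the set of all other strands. Then
\[|T|=s(\chi)-2\nu .\]
No edge joins two points of $T$, since it could be added to $\fm$. So \eqref{indep} holds. Each $t\in T$ lies on some edge, whose other end must be in $S$. Hence
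\begin{equation}\label{single}
\psi_{\{t\}}\ne1\qquad\text{for all }t\in T .
\end{equation}

By Propositions \ref{diag} and \ref{leray}, there are a partition $\Pi$ of $T$, a set $J$ of blocks, and an integer $p$ such that
\[k=p+|J|+(|T|-|\Pi|)\qquad\text{and}\qquad H^p\Big(P_S;\F_{\chi_S}\otimes\bigotimes_{B\in J}\fH(\psi_B)\Big)\ne0,\]
where $J$ contains every block of nontrivial weight. Let $a$ be the number of singleton blocks of $\Pi$. We have three inequalities.
\begin{itemize}
\item The edges of $\fm$ lie in the graph of $\chi_S$, so $2p+|J|\ge\nu$ by Theorem \ref{gassner}.
\item By \eqref{single}, every singleton block belongs to $J$, so $|J|\ge a$.
\item A block of size $b\ge2$ satisfies $2(b-1)\ge b$. Summing over these blocks gives $2(|T|-|\Pi|)\ge|T|-a$.
\end{itemize}
Adding them, we obtain
\[2k=(2p+|J|)+|J|+2(|T|-|\Pi|)\ \ge\ \nu+|T|=s(\chi)-\nu(\chi).\]
This is the first statement. The second follows because $\nu(\chi)\le s(\chi)/2$. \qed

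\subsection{Sharpness}

\begin{prop}\label{sharp}
Let $\zeta\in\F^\times$ with $\zeta\ne1$, and let $u,v\ge0$. There is a character $\chi$ of $P_{3u+4v}$, with values in the group generated by $\zeta$, such that
\[s(\chi)=3u+4v,\qquad\nu(\chi)=u+2v,\qquad H^{u+v}(P_{3u+4v};\F_\chi)\ne0 .\]
\end{prop}

\begin{proof}
Let $\chi_3$ and $\chi_4$ be the characters \eqref{torus3} and \eqref{torus4} with $a=\zeta$ and $b=\zeta^{-1}$. Their graphs are a path on three vertices and a cycle on four vertices.

The maps $\varphi_3$ and $\varphi_4$ are surjective on fundamental groups, as one sees by moving only $x_1$. They therefore induce injections on $H^1$ with any coefficients. A nontrivial character of the free group $\pi_1(\C\setminus\{0,1\})$ has one-dimensional $H^1$. So $H^1(P_3;\F_{\chi_3})$ and $H^1(P_4;\F_{\chi_4})$ are nonzero.

Divide the strands into $u$ sets of three and $v$ sets of four. The forgetful map
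\[P_{3u+4v}\to (P_3)^u\times(P_4)^v\]
has a section, obtained by placing these sets in disjoint disks. Let $\chi$ be the pullback of the product of $u$ copies of $\chi_3$ and $v$ copies of $\chi_4$. Its graph is the disjoint union of their graphs. The target has nonzero cohomology in degree $u+v$ by the K\"unneth formula, and the section shows that pullback is injective.
\end{proof}

\subsection{Proof of Corollary \ref{charvar}}

The right side is contained in the left side by Lemma \ref{LH}.

Conversely, let $\chi\in\cV^k(P_n)$ have support $S$. By Lemma \ref{LH}, there are an integer $j\le k$ with $H^j(P_S;\C_\chi)\ne0$ and a monomial $b\in\cB(\{1,\dots,n\},S)$ of degree $k-j$. Theorem \ref{thmB} gives $|S|\le4j$. So $S$ and the indices of $b$ together make up at most
\begin{equation}\label{count}
4j+2(k-j)\le4k
\end{equation}
strands. Choose a set $J$ of $4k$ strands that contains them. Then $b\in\cB(J,S)$, and Lemma \ref{LH} shows that $H^k(P_J;\C_\chi)\ne0$.

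Finally, Proposition \ref{sharp} with $u=0$ and $v=k$ gives a character with support of size $4k$. It lies in $\cV^k(P_n)$ for all $n\ge4k$, and it is not pulled back from fewer strands. \qed

\section{Representation Stability of the Level-$\ell$ Pure Braid Groups}

In this section all coefficients are complex. Let $\cD_n=H_1(P_n;\Z/\ell)$, so that $Z_n$ is an extension of the symmetric group $\fS_n$ by $\cD_n$. Write $[s]=\{1,\dots,s\}$.

For a character $\chi$ of $\cD_n$, let $E_n^k(\chi)$ be the $\chi$-eigenspace in $H^k(P_n(\ell);\C)$. By the transfer, restriction to $P_n(\ell)$ is an isomorphism
\begin{equation}\label{eigen}
H^k(P_n;\C_{\chi^{-1}})\cong E_n^k(\chi).
\end{equation}
It is compatible with forgetting strands, with adding trivial strands, and with multiplication by the $\omega_{ij}$. The characters $\chi$ and $\chi^{-1}$ have the same graph. So Lemma \ref{LH} and Theorem \ref{thmB} apply to these eigenspaces.

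We now name the irreducible representations of $Z_n$, following \cite{KM} in the case $\ell=2$. For each $s\ge0$, choose one representative of each $\fS_s$-orbit of characters of $\cD_s$ with support $[s]$. Let $\chi$ be such a representative, and regard it as a character of $\cD_n$ for $n\ge s$. Its stabilizer $Z_n^\chi\subset Z_n$ preserves $[s]$. Forgetting the last $n-s$ strands, and recording how they are permuted, gives a surjection
\[Z_n^\chi\to Z_s^\chi\times\fS_{n-s}.\]
Its kernel is the kernel of $\cD_n\to\cD_s$, on which $\chi$ is trivial.

Let $\rho$ be an irreducible representation of $Z_s^\chi$ on which $\cD_s$ acts by $\chi$. For a partition $\lambda$ and $m\ge|\lambda|+\lambda_1$, let $V(\lambda)_m$ be the irreducible representation of $\fS_m$ attached to $(m-|\lambda|,\lambda_1,\lambda_2,\dots)$. Set
\[V_n(\rho,\lambda)=\Ind_{Z_n^\chi}^{Z_n}\big(\rho\boxtimes V(\lambda)_{n-s}\big).\]
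By Clifford theory, these are the irreducible representations of $Z_n$, each listed once. The multiplicity of $V_n(\rho,\lambda)$ in a representation is the multiplicity of $\rho\boxtimes V(\lambda)_{n-s}$ in its $\chi$-eigenspace. When $V_n(\rho,\lambda)$ is not defined, we take the multiplicity to be zero.

\begin{lem}\label{structure}
Let $\chi$ have support $[s]$, and let $m=n-s\ge0$. There are representations $U_{i,d}$ of $\fS_s\times\fS_d$, independent of $n$, such that
\[E_n^k(\chi)\cong\bigoplus_{j=0}^k\ \bigoplus_{d=0}^{\min(2(k-j),\,m)}E_s^j(\chi)\otimes\Ind_{\fS_d\times\fS_{m-d}}^{\fS_m}\big(U_{k-j,d}\boxtimes\C\big)\]
as representations of $Z_s^\chi\times\fS_m$.
\end{lem}

\begin{proof}
Let $R^\bullet$ be the quotient of $H^\bullet(P_n;\C)$ by the ideal generated by the $\omega_{ab}$ with $a,b\in[s]$. By Lemma \ref{LH} for the trivial character, it has basis $\cB([n],[s])$.

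Filter $E_n^k(\chi)$ by the $Z_n^\chi$-invariant subspaces
\[\mathrm{Fil}^j=\sum_{j'\ge j}p_{[s]}^*E_s^{j'}(\chi)\cdot H^{k-j'}(P_n;\C).\]
Multiplication by $\omega_{ab}$, for $a,b\in[s]$, sends $E_s^j(\chi)$ into $E_s^{j+1}(\chi)$. So the cup product induces an equivariant map
\[E_s^j(\chi)\otimes R^{k-j}\to\mathrm{Fil}^j/\mathrm{Fil}^{j+1}.\]
It is an isomorphism by Lemma \ref{LH}. The filtration splits because $Z_n^\chi$ is finite.

The three terms of each relation \eqref{arnold} involve the same indices. Hence $R^i=\bigoplus_J R^i_J$, where $R^i_J$ is spanned by the monomials whose set of indices outside $[s]$ is exactly $J$. This summand is zero if $|J|>2i$. It has a basis consisting of the elements of $\cB([s]\cup J,[s])$ of degree $i$ that involve all of $J$, so it does not depend on $n$. Permutations that fix $[s]\cup J$ pointwise act trivially on it. The group $\fS_m$ permutes the summands with $|J|=d$ transitively, and we take $U_{i,d}$ to be one of them.
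\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmA}}]
\textbf{Step 1: the Betti numbers.} Let $\beta_{s,j}$ be the sum of $\dim E_s^j(\chi)$ over all characters $\chi$ of $\cD_s$ with support $[s]$. Theorem \ref{thmB} gives $\beta_{s,j}=0$ for $s>4j$. Sorting the characters of $\cD_n$ by their supports and applying Lemma \ref{LH}, we obtain
\begin{equation}\label{betti}
\dim H_k(P_n(\ell);\C)=\sum_{j=0}^k\sum_{s=0}^{4j}\beta_{s,j}\binom ns\,e_{k-j}(s,s+1,\dots,n-1),
\end{equation}
where terms with $s>n$ are zero.

Fix $s$. The recursion
\[e_i(s,\dots,n)-e_i(s,\dots,n-1)=n\,e_{i-1}(s,\dots,n-1)\]
shows that $e_i(s,\dots,n-1)$ agrees, for $n\ge s$, with a polynomial in $n$ of degree $2i$. The polynomial $\binom ns$ vanishes for $0\le n<s$. So each term of \eqref{betti} is given by a single polynomial for all $n$, of degree at most $s+2(k-j)$.

This bound is at most $4k$, with equality only for $j=k$ and $s=4k$. Apply Proposition \ref{sharp} with $u=0$, $v=k$, and $\zeta$ a primitive $\ell$-th root of unity. It shows that $\beta_{4k,k}>0$, which proves (1).

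\smallskip
\textbf{Step 2: injectivity.} Forgetting the last strand is a left inverse to the inclusion $P_n(\ell)\to P_{n+1}(\ell)$. This proves (2a).

\smallskip
\textbf{Step 3: spanning.} Let $n\ge4k$. Let $W\subset H^k(P_{n+1}(\ell);\C)$ be the space of classes that restrict to zero on every $B_{n+1}$-conjugate of $P_n(\ell)$. By duality, (2b) says that $W=0$.

Suppose $W\ne0$. Since $W$ is $Z_{n+1}$-invariant, it contains a nonzero $w\in E_{n+1}^k(\chi)$ for some $\chi$ with support of the form $[s]$. Use Lemma \ref{LH} to write
\[w=\sum_{b\in\cB([n+1],[s])}p_{[s]}^*(w_b)\cdot b,\]
and choose $b$ with $w_b\ne0$. As in \eqref{count}, Theorem \ref{thmB} shows that $[s]$ and the indices of $b$ make up at most $4k\le n$ strands. So some strand $h>s$ does not occur in $b$.

Consider the copy of $P_{[n+1]\setminus h}$ in $P_{n+1}$ that is supported in a disk containing all marked points except $h$. Its level-$\ell$ subgroup is conjugate to $P_n(\ell)$. Restriction to this copy kills the monomials that involve $h$, and sends the others bijectively to $\cB([n+1]\setminus h,[s])$. By Lemma \ref{LH} again, $w$ has nonzero restriction. This is a contradiction.

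\smallskip
\textbf{Step 4: multiplicities.} Homology is dual to cohomology, and duality replaces $\rho$ by its dual while fixing $\lambda$. So it suffices to prove (2c) for cohomology.

Let $n\ge4k$, and let $\chi$ have support $[s]$. If $s>4k$, then $E_n^k(\chi)=0$ whenever it is defined. If $s\le 4k$, apply Lemma \ref{structure}. Only terms with $s\le4j$ are nonzero, and for these
\[m=n-s\ge4(k-j).\]
Thus $d$ runs over $0\le d\le2(k-j)$, independently of $n$, and $m\ge2d$ in every term.

Let $V_\mu$ be the irreducible representation of $\fS_d$ attached to a partition $\mu$. By Pieri's rule, $\Ind_{\fS_d\times\fS_{m-d}}^{\fS_m}(V_\mu\boxtimes\C)$ is the sum of the $V(\lambda)_m$ such that
\[\mu_i\ge\lambda_i\ge\mu_{i+1}\ \text{ for all } i\qquad\text{and}\qquad m-|\lambda|\ge\mu_1 .\]
When $m\ge2d$, the second condition follows from the first. Hence the multiplicity of $\rho\boxtimes V(\lambda)_m$ in $E_n^k(\chi)$ does not depend on $n$. This proves (2c).
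\end{proof}

\end{document}
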